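\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\title{The $2$-divisible groups of Jacobians of Suzuki curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\car}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hnot}{H^0(S_m,\Omega^1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

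\begin{abstract}
Let $S_m$ be the Suzuki curve over $\F_q$, where $q=2^{2m+1}$. Friedlander, Garton, Malmskog, Pries and Weir computed its $a$-number, which is an invariant of the $2$-torsion of its Jacobian. In this paper, we determine the whole $2$-divisible group of the Jacobian, up to isomorphism over $\F_q$, for every $m$. The answer is an explicit matrix for Frobenius on the integral Dieudonn\'e module. The proof compares the action of the Suzuki group on crystalline cohomology with the Ising representation of the Temperley--Lieb relations.
\end{abstract}

\section{Introduction}

Fix $m\ge1$ and put $n=2m+1$, $q=2^n$ and $q_0=2^m$. The \emph{Suzuki curve} $S_m$ is the smooth projective model over $\F_q$ of
\[
z^q+z=y^{q_0}(y^q+y).
\]
It has genus $g=q_0(q-1)$, and the Suzuki group $G=Sz(q)$ acts on it over $\F_q$ \cite{HS}. Its $L$-polynomial is $(1+2q_0t+qt^2)^g$, so $\Jac(S_m)$ is supersingular. This gives the $2$-divisible group $\Jac(S_m)[2^\infty]$ up to isogeny.

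The first information about its isomorphism class was the formula
\begin{equation}\label{anumber}
a(S_m)=q_0(q_0+1)(2q_0+1)/6
\end{equation}
of Friedlander, Garton, Malmskog, Pries and Weir \cite[Theorem 4.1]{FGMPW}. Their method has since been applied to cyclic covers of $S_m$ \cite{ATV}. Malmskog, Pries and Weir \cite{MPW} found the composition factors of $H^1_{\rm dR}(S_m)$ under $G$. They also determined $\Jac(S_m)[2]$ for $m\le2$, and one direct factor of it for every $m$. Booher \cite{Booher} gave an algorithm for the crystalline cohomology of an individual curve. For the Hermitian curves, crystalline cohomology and the $p$-torsion are understood \cite{Dummigan,PW}, because a group of order prime to $p$ splits the cohomology into lines. No subgroup of $G$ of odd order does this for $S_m$.

The $2$-torsion and the isogeny class together do not determine a $2$-divisible group. Already for supersingular abelian surfaces of $a$-number $1$ over $\overline\F_2$, there are infinitely many $2$-divisible groups, all with the same $2$-torsion.

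In Section~\ref{Smain}, we prove that there is an isomorphism of Dieudonn\'e modules over $W(\F_q)$
\[
H^1_{\rm crys}(S_m/W(\F_q))\simeq\bigoplus_{c=0}^m D_c^{\oplus 4^c},
\]
see Theorem~\ref{main}. The modules $D_c$ are given by the five-line table in Section~\ref{Smodel}. This determines $\Jac(S_m)[2^r]$ for all $m$ and $r$, and it contains \eqref{anumber}, see Remark~\ref{Ranumber}. It also gives a product decomposition of $\Jac(S_m)$ up to isomorphism, Corollary~\ref{Cproduct}.

The proof describes the action of $G$ by a quiver. In Section~\ref{Scurve}, we find relations among its arrows modulo $2$ and combine them with the description of the kernel of the Cartier operator in \cite{FGMPW}. In Section~\ref{Smain}, we show that these data force the lattice. The projective modules that we use come from \cite{CF,Sin}. The idea of recovering a $p$-adic order from a quiver with relations modulo $p$ was used for $SL_2(p^f)$ by Nebe \cite{Nebe} and Eisele \cite{Eisele}.

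\section{Dieudonn\'e modules}

Let $k=\F_q$, $W=W(k)$ and $K=W[1/2]$, with Frobenius automorphism $\sigma$. Let $E=K(\pi)$, where $\pi^2+2q_0\pi+q=0$, and put $\bar\pi=q/\pi$. Then $E$ is a ramified quadratic extension of $K$, with uniformizer $\varpi=\pi/q_0$. We use the local orders $R=W[\pi]$ and $R'=W[\pi/2]$.

\subsection{Chains of lattices}

All our Dieudonn\'e modules $M$ are free of finite rank over $W$, and $F^n$ satisfies the equation of $\pi$. Thus $M[1/2]$ is an $E$-vector space on which $\pi=F^n$. The \emph{chain} of $M$ is the increasing sequence of $W$-lattices $F^{-t}M$, $t\in\Z$.

\begin{lemma}\label{Lchain}
If an $E$-linear isomorphism $\phi$ carries the chain of $M$ to the chain of $M'$, then $M\simeq M'$.
\end{lemma}

\begin{proof}
The maps $F^t\phi F^{-t}$, $t\in\Z/n$, are $W$-linear isomorphisms $M\to M'$. Together they give an isomorphism of Dieudonn\'e modules $M\otimes_WW[\Z/n]\to M'\otimes_WW[\Z/n]$, where $F$ acts on $W[\Z/n]$ by the $\sigma$-linear shift. By Galois descent, $W[\Z/n]$ has a basis fixed by $F$. So $M^{\oplus n}\simeq M'^{\oplus n}$, and the Krull--Schmidt theorem applies.
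\end{proof}

\subsection{The modules $D_c$}\label{Smodel}

We call the elements of $\Z/n$ \emph{sites}. Two sites are \emph{neighbors} if they differ by $1$, and \emph{distant} if they are neither equal nor neighbors. A set of pairwise distant sites is \emph{good}. Put
\[
J=\{1,3,\dots,2m-1\},\qquad T=\{0,2,\dots,2m\}.
\]
The largest good sets are the translates $J_t=J-2t$. We call them \emph{top sets}.

Consider the quiver whose vertices are the good sets, with arrows $a_i\colon I\to I\cup i$ and $b_i\colon I\cup i\to I$ whenever $i\notin I$ and $I\cup i$ is good. Paths are composed from right to left. Put $f_i=b_ia_i$, and write $a_I$, $b_I$, $f_I$ for products over $i\in I$. A \emph{hop} is a path $h=a_jb_i$ with $j=i\pm1$, and its reverse is $h^*=a_ib_j$. Let $h_t$ be the hop from $J_t$ to $J_{t-1}$, so that $h_0=a_0b_1$.

Let $\mathcal A$ be the $K$-algebra generated by elements $s_j$, $j\in\Z/n$, of square $1$, which anticommute at neighboring sites and commute at distant sites. For a set $S$ of sites, let $s_S$ be the product in increasing order. Its trace on any $\mathcal A$-module vanishes unless $S$ is $\emptyset$ or $\Z/n$, since otherwise it anticommutes with some $s_j$. The center of $\mathcal A$ is generated by $\iota=s_{\Z/n}$, and $\iota^2=-1$. The module
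\[
\Sigma=\mathcal A\Big/\sum_{j\in J}\mathcal A(s_j-1)
\]
is simple, of dimension $2^m$ over $K(\iota)$. Let $w\in\Sigma$ be the class of $1$.

For good $I$, let $\Sigma_I$ be the subspace fixed by all $s_i$, $i\in I$. It has dimension $2^{m-|I|}$. The quiver acts on $\bigoplus_I\Sigma_I$, with $b_i$ the inclusion and $a_i=1+s_i$. Arrows at distant sites commute, and
\begin{equation}\label{TL}
a_ib_i=2,\qquad a_if_{i\pm1}b_i=2,\qquad f_if_{i+1}+f_{i+1}f_i=2(f_i+f_{i+1}-1).
\end{equation}
The operators $f_i/\sqrt2$ form the Ising representation of the Temperley--Lieb relations; compare \cite{Jones}. Let $\Lambda_0$ be the $W$-span of all paths in this representation.

Let $\rho$ be the $\sigma$-linear automorphism of $\mathcal A$ with $\rho(s_j)=s_{j+2}$, and define
\[
F(xw)=-\rho(x)(1+s_0)w\qquad(x\in\mathcal A).
\]
This maps $\Sigma_I$ bijectively to $\Sigma_{I+2}$. The vectors $w_t=F^{-t}w\in\Sigma_{J_t}$ satisfy $h_tw_t=-w_{t-1}$ and $h_t^*w_{t-1}=-2w_t$. So $F^n$ is the scalar
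\[
-h_1\cdots h_n=-a_Jf_{2m}\cdots f_2f_0b_J=-q_0(1\pm\iota).
\]
We identify this scalar with $\pi$, and $K(\iota)$ with $E$. Then $D=\Lambda_0w\subset\bigoplus_I\Sigma_I$ is a Dieudonn\'e module with chain $\Lambda_0w_t$. Let $D_c$ be its part in $\bigoplus_{|I|=c}\Sigma_I$.

By Lemma~\ref{Lstandard} below and a unitriangular change of basis, $D_c$ has the basis
\[
[I,S]=2^{-\ell}\prod_{i\in I}(1+s_i)\,s_Sw\ \in\Sigma_I .
\]
Here $I$ is good of size $c$, the set $S\subset T\setminus I$ contains both or neither of the neighbors of each $i\in I\cap J$, and $\ell$ counts the $i\in I\cap J$ for which it contains neither. So $D_c$ has rank $2^{m+1-c}\frac{n}{n-c}\binom{n-c}{c}$. Put
\[
I'=I+2,\qquad S'=(S\setminus\{2m\})+2,\qquad \epsilon=(-1)^{|S\cap\{2m-2,\,2m\}|}.
\]
The definition of $F$ gives the following table.
\[
\begin{array}{|l|l|}
\hline
\text{case}&-F[I,S]\\ \hline\hline
2m-1\in I,\ \ 2m\notin S&[I',S']\\ \hline
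2m-1\in I,\ \ 2m\in S&2\,[I',S']\\ \hline
2m\in I,\ \ 0\notin S&2\,[I',S']\\ \hline
2m\in I,\ \ 0\in S&\epsilon\,[I',S'\cup0]\\ \hline
2m-1\notin I,\ \ 2m\notin I&[I',S']+\epsilon\,[I',S'\cup0]\\ \hline
\end{array}
\]

\subsection{Standard paths}\label{Sstandard}

Normalize the valuation of $E$ by $\deg\varpi=2$, so that $\deg2=4$. The associated graded ring is $\gr E=k[\varpi^{\pm1}]$. From now on, $p=\varpi^2\in\gr E$ denotes the class of $2$. By \eqref{TL}, the operators $f_j/\varpi$ preserve some $W[\varpi]$-lattice in $\Sigma$. This lattice defines a valuation $\deg$ on $\Sigma$ with even values. On $\Sigma_I$ we use this valuation minus $|I|$. Then every arrow has degree at least $1$.

Let $\B\subset\gr\End_E(\bigoplus_I\Sigma_I)$ be the $k[p]$-span of the paths, each taken in degree equal to its length. In $\B$, arrows at distant sites commute, and
\begin{equation}\label{Cl}
a_ib_i=0,\qquad a_if_{i\pm1}b_i=p,\qquad f_if_{i+1}+f_{i+1}f_i=p.
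\end{equation}

\begin{remark}\label{Rclifford}
Consider an evenly graded $\gr E$-vector space of dimension $2^m$ with operators $f_j$ of degree $2$. Suppose that they have square zero, commute at distant sites, and satisfy the last relation of \eqref{Cl}. Then $f_1,\dots,f_{2m}$ generate the Clifford algebra of a hyperbolic form, which is the full matrix algebra. The sum $\sum_jf_j$ is central with square $p$, so it equals $\varpi$. Hence this representation is unique up to isomorphism. Moreover $f_I$ has rank $2^{m-|I|}$ for good $I$.
\end{remark}

A set $\nu$ of sites is \emph{admissible} for a pair $(I,I')$ of good sets if it misses $I\triangle I'$ and, for each $i\in I\cap I'$, contains all or none of $i-1,i,i+1$. There are $2^{n-|I|-|I'|}$ such sets. The \emph{standard path} from $I'$ to $I$ with \emph{support} $\nu$ is
\[
z_\nu=a_{I\setminus C}\,f_{\nu\setminus I}\,b_{I'\setminus C},\qquad C=(I\cap I')\setminus\nu,
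\]
with the $f_j$ in increasing order. It uses each site of $I\triangle I'$ once and each site of $\nu$ twice.

\begin{lemma}\label{Lstandard}
\begin{enumerate}
\item The standard paths form a $W$-basis of $\Lambda_0$ and a $k[p]$-basis of $\B$. We have $\gr\Lambda_0=\B$ and $\B[1/p]=\gr\End_E(\bigoplus_I\Sigma_I)$.
\item A path vanishes in $\Lambda_0/2\Lambda_0=\B/p\B$ unless it uses each site at most twice and the set $\nu$ of sites used twice is admissible. In that case it equals $z_\nu$.
\item For $x\in\B[1/p]$ from $I$ to $I$, let $\int x\in k[p^{\pm1}]$ be the coefficient of $z_{\Z/n}$. Then $\int xy=\int yx$ for all $x\colon I\to I'$ and $y\colon I'\to I$.
\end{enumerate}
\end{lemma}

\begin{proof}
While a site $i$ lies in the current good set, a path uses only sites distant from $i$. So commuting distant arrows brings any path into the form $a_{I\setminus C}\,x\,b_{I'\setminus C}$, where $x$ is a word in the $f_j$ and $C$ is the set of sites never removed. By \eqref{TL}, we may reorder $x$ at the cost of a sign and of even multiples of shorter paths. The path is itself a sum of such multiples if $x$ repeats a letter or contains a letter from $I\cup I'$. The same is true if some $i\in(I\cap I')\setminus C$ has at most one neighbor in $x$. This computation works equally in $\B$. It proves the rule in (2) and shows that the standard paths span.

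By Remark~\ref{Rclifford}, $\B[1/p]$ contains all endomorphisms of $\gr\Sigma$. The rank of $f_I=b_Ia_I$ shows that $a_I$ is surjective and $b_I$ is injective on the graded spaces. So $\B[1/p]$ is the whole graded algebra. Its part from $I'$ to $I$ has rank $2^{n-|I|-|I'|}$ over $k[p^{\pm1}]$, which gives linear independence.

The $E$-linear trace of $z_\nu$ on $\Sigma_I$ is $2^{-|C|}{\rm tr}_\Sigma(f_If_{\nu\setminus I})$. It lies in $K$ unless $\nu=\Z/n$, when it is $q_0(1\pm\iota)$. So $\int$ is induced by the coefficient of $\pi$ in the trace, and (3) follows.
\end{proof}

\section{Crystalline cohomology of the Suzuki curves}\label{Scurve}

In this section, we let the same quiver act on $M=H^1_{\rm crys}(S_m/W)$ and compute this action to first order. Write $N_t=F^{-t}M$.

\subsection{Representations of the Suzuki groups}

For a symplectic $k$-space $L$ of dimension $4$, identify $L\otimes L$ with $\End(L)$. The tensors $u\otimes v+v\otimes u$ with $\langle u,v\rangle=0$ span a $5$-dimensional space $\mathfrak c(L)$ of self-adjoint operators, which contains $1$. Their squares are scalars, and $\langle x,y\rangle=xy+yx$ is a symplectic form on $\mathfrak c(L)/k$. This construction is the special isogeny of $Sp_4$. Thus $G$ has symplectic modules $L_j$, $j\in\Z/n$, with $L_{j+1}=\mathfrak c(L_j)/k$. We use the following known results.

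\begin{itemize}
\item The modules $L_I=\bigotimes_{j\in I}L_j$, for $I\subset\Z/n$, are the simple $kG$-modules. They are self-dual and absolutely simple, and $L_{\Z/n}$ is projective. The Frobenius twist of $L_I$ is $L_{I+2}$. In the Grothendieck ring \cite{CF},
\begin{equation}\label{square}
[L_j]^2=4+2[L_{j+1}]+[L_{j+2}].
\end{equation}
\item ${\rm Ext}^1_{kG}(L_I,L_{I'})$ has dimension at most $1$, and it vanishes unless $|I\triangle I'|=1$ \cite{Sin}.
\item $M[1/2]$ is an absolutely irreducible $E[G]$-module \cite{Lusztig,Gross}. The composition multiplicity of $L_I$ in $M/2M$ is $2^{m+1-|I|}$ if $I$ is good, and $0$ otherwise \cite[Theorem 3.4]{Liu}; see \cite[Section 2]{MPW}, where the $L_j$ are numbered differently.
\end{itemize}

Put $P_j=L_j\otimes L_j$ and $Q_I=L_I\otimes\bigotimes_{j\notin I}P_j=L_{\Z/n}\otimes L_{I^c}$. The module $Q_I$ is projective and self-dual.

\begin{lemma}\label{Lproj}
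For good $I$ and $I'$, the dimension of $\Hom_G(Q_I,L_{I'})$ is $1$ if $I=I'$ and $0$ otherwise.
\end{lemma}

\begin{proof}
This dimension is the multiplicity of $L_{\Z/n}$ in $L_{I^c}\otimes L_{I'}$. Consider a sequence of substitutions \eqref{square} leading to $L_{\Z/n}$. Suppose that it makes $c_j$ substitutions at $j$ and creates $d_j$ factors $L_j$. Then $d_j=2c_j+1_I(j)-1_{I'}(j)$, and so $d_j\ge c_j$. Since $\sum d_j\le\sum c_j$, equality holds for all $j$. Hence the set $\{j:c_j>0\}$ lies in $I'$, and each substitution creates a factor in this set. As $I'$ is good, the set is stable under $j\mapsto j+2$. It is therefore empty, and $I=I'$.
\end{proof}

Lift $Q_I$ to a projective $WG$-module $\tilde Q_I$, and write $X_I=\Hom_G(\tilde Q_I,X)$ for a $WG$-module $X$. The projective cover of $L_I$ occurs $4^{|I|}$ times in $WG$. So Lemma~\ref{Lproj} gives an $E$-linear isomorphism of chains
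\begin{equation}\label{morita}
(N_t)_t\simeq\bigoplus_{I\ \rm good}(N_{t,I})_t^{\oplus4^{|I|}},
\end{equation}
and $N_{t,I}$ has rank $2^{m+1-|I|}$. Let $\Lambda$ be the algebra of operators on $\bigoplus_IM_I[1/2]$ induced by $G$-maps between the $\tilde Q_I$, for good $I$. It is $E$-linear and preserves every $\bigoplus_IN_{t,I}$. Its $E$-span is the full matrix algebra.

\begin{proposition}\label{Parrows}
There is an action of the quiver whose paths span $\Lambda$ and which has these properties modulo $2\Lambda$.
\begin{enumerate}
\item Arrows at distant sites commute, and $a_ib_i\equiv0$.
\item For each good $I\ni i$, there is a combination $\omega_i$ of closed paths of positive length at $I$. These elements commute with the arrows at sites distant from $i$, and $\omega_i\equiv a_if_{i+1}b_i$ when $i+2\notin I$.
\end{enumerate}
These properties persist if the arrows, or the $\omega_i$, are changed by elements of $2\Lambda$.
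\end{proposition}

\begin{proof}
Let $x\in L_{j+1}=\mathfrak c(L_j)/k$ act on $P_j$ by $x\otimes1+1\otimes x$. These operators commute and have square zero. Let $x_\alpha$ and $x^\alpha$ be dual bases of $L_i$, and define $G$-maps
\begin{align*}
\mu_i&\colon P_{i-1}\otimes P_i\to P_{i-1}\otimes L_i,& \tau\otimes u\otimes v&\mapsto u\tau\otimes v,\\
\Delta_i&\colon P_{i-1}\otimes L_i\to P_{i-1}\otimes P_i,& \tau\otimes v&\mapsto\textstyle\sum_\alpha x_\alpha\tau\otimes x^\alpha\otimes v.
\end{align*}
They give mutually transpose maps between $Q_I$ and $Q_{I\cup i}$. Let $a_i$ and $b_i$ be precomposition with lifts of $\Delta_i$ and $\mu_i$ respectively. Distant sites involve disjoint tensor factors, and $\mu_i\Delta_i=\sum x^\alpha x_\alpha=0$. This proves (1).

For $\phi\in\End(L_i)$, let $\Theta(\phi)=\sum_\alpha(\phi x^\alpha)x_\alpha$, acting on $P_{i-1}$. The map $\Theta$ factors through $\wedge^2L_i$, so it kills self-adjoint operators. Hence it depends only on $\phi+\phi^*$. For $y,y'\in\mathfrak c(L_i)$ we get $\Theta(1)=\Theta(y)=0$ and $\Theta(y'y)=\langle y',y\rangle\,\omega$, for a fixed nilpotent operator $\omega$ on $P_{i-1}$. With dual bases $y_\beta,y^\beta$ of $L_{i+1}$, it follows that
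\[
\mu_i\Delta_{i+1}\mu_{i+1}\Delta_i(\tau\otimes v\otimes y\otimes y')=\sum_\beta\Theta(y_\beta y)\tau\otimes v\otimes y^\beta\otimes y'=\omega\tau\otimes v\otimes y\otimes y'.
\]
Thus $\omega$ is a $G$-map involving only the factor $P_{i-1}$. It induces the elements $\omega_i$.

It remains to show that the paths span $\Lambda$. By the result on ${\rm Ext}^1$, it is enough that each arrow acts nontrivially on some $kG$-module of length two. Map $Q_I$ onto $L_I\otimes\mathfrak c(L_{i-1})^*$, using the trace pairing on $P_{i-1}$ and the symplectic form on the other $P_j$. The composite with $\Delta_i$ is nonzero, because ${\rm tr}(x[v,\tau])=\langle x,v\rangle\,{\rm tr}(\tau)$ for $x,v\in\mathfrak c(L_{i-1})$. This treats $a_i$, and $b_i$ follows by duality.
\end{proof}

\subsection{Regular $1$-forms}

By \cite{Oda}, we have $\Hnot=VM/2M\simeq N_1/N_0$, and $V$ induces the Cartier operator $\car$. In particular,
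\begin{equation}\label{kernel}
\ker\car=(2N_1\cap N_{-1})/2N_0.
\end{equation}
The quotient $N_0/2N_1$ is dual to $\Hnot$. So $L_I$ has multiplicity $2^{m-|I|}$ in $\Hnot$ for good $I$, and each $N_{t+1,I}/N_{t,I}$ has length $2^{m-|I|}$.

Let $\mathcal L=\mathcal O((q+2q_0+1)P_\infty)$ and $\Gamma=H^0(S_m,\mathcal L)$, where $P_\infty$ is the point at infinity. From \cite[Section 3 and the proof of Theorem 4.1]{FGMPW} we need the following facts. The space $\Gamma$ has dimension $5$, and the least positive pole order at $P_\infty$ is $q$. The form $dy$ identifies $\Omega^1$ with $\mathcal L^{2q_0-2}$. Finally, $\ker\car$ is spanned by the forms $f^2dy$, with $f$ a product of $q_0-1$ elements of $\Gamma$.

The divisors $(q+2q_0+1)P$ for $P\in S_m(\F_q)$ are linearly equivalent \cite{HS}, so $G$ fixes the class of $\mathcal L$. As $G$ is perfect and its Schur multiplier is a $2$-group, $\mathcal L$ has a unique $G$-linearization, and the identification with $\Omega^1$ is equivariant.

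\begin{lemma}\label{Lforms}
After a cyclic renumbering of the $L_j$, the following statements hold.
\begin{enumerate}
\item The socle of $\Hnot$ is $L_J$.
\item If $I\ne J$ is a top set, then $L_I$ is not a composition factor of $\ker\car$.
\item The hop $h_0^*=a_1b_0$ acts nontrivially on $\Hnot_{J+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Sylow $2$-subgroup fixing $P_\infty$ has order $q^2>2g-2$. Its invariant functions have pole order divisible by $q^2$, so it fixes only one line in each of $\Gamma$ and $\Hnot$. Both socles are therefore simple. The socle of $\Gamma$ is nontrivial, since $G$ moves $P_\infty$. We number it $L_{-1}$; the quotient of $\Gamma$ by it is $k$. Its $2^j$-th powers span $L_{2j-1}$. Multiplying these for $1\le j\le m$ gives a nonzero map $L_J\to\Hnot$, which proves (1).

The squares of elements of $\Gamma$ span a module with factors $L_1$ and $k$. So each factor of $\ker\car$ occurs in some $[L_1]^s$ with $s<2^m$. Give $L_j$ the mass $2^{\lfloor j/2\rfloor}$ for $j\ge1$, and add masses in products. The substitution \eqref{square} does not increase the mass. Hence only the sites $1,\dots,2m-1$ appear, and (2) follows.

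Let $Y\subset\Hnot$ be the image of $L_{-1}\otimes L_{-1}\otimes L_{J\setminus1}$ under multiplication. By \eqref{square}, its factors are indexed by some of the sets $J$, $J\setminus1$ and $(J\setminus1)\cup0=J+2$. It contains $x\,dy$ for a nonconstant $x\in\Gamma$. The pole order of $x$ is less than $2q$, so $x$ is not a square and $\car(Y)\ne0$. Thus $\car(Y)\supset L_J$, and $Y$ has the factor $L_{J+2}$. By (1), some path from $J+2$ to $J$ acts nontrivially on $Y$. It stays within the three sets above, and $a_0b_0=0$. So it begins with $a_1b_0$.
\end{proof}

\begin{proposition}\label{Ptop}
There are vectors $v_t$, with $v_{t+n}=\pi^{-1}v_t$, such that
\[
N_{t+j,J_t}=(W+2^{-j}\bar\pi W)\,v_t\qquad(0\le j\le n).
\]
Every closed path at a top set acts by an element of $R$. Moreover,
\[
h_tv_t\in R'^\times v_{t-1},\qquad h_t^*v_{t-1}\in2R'^\times v_t,\qquad h_1\cdots h_n\in\pi R'^\times,\qquad h_n^*\cdots h_1^*\in\bar\pi R'^\times.
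\]
\end{proposition}

\begin{proof}
Let $I=J_t$. The lattices $N_{s,I}$ have rank $2$, and their successive quotients have length $1$. By \eqref{kernel}, Lemma~\ref{Lforms}(2) and Frobenius twisting, $N_{s-1,I}\ne2N_{s+1,I}$ for $t<s<t+n$. So these lattices form a path without backtracking in the tree of $GL_2(K)$, and $\pi^{-1}N_{t,I}/N_{t,I}$ is cyclic. Thus $\pi$ is a nonzero nilpotent operator on $N_{t,I}/2N_{t,I}$, and $N_{t,I}=Rv_t$ for some $v_t$. The first two assertions follow.

In particular, $N_{t,J_{t-1}}=R'v_{t-1}$ and $N_{t-1,J_t}=2R'v_t$. So $h_tv_t=\alpha v_{t-1}$ and $h_t^*v_{t-1}=2\beta v_t$ with $\alpha,\beta\in R'$. By Lemma~\ref{Lforms}(3) and its twists, $h_t^*$ is nonzero on $N_{t+1}/N_t$. This says that $\beta\bar\pi/2\notin R$, so $\beta$ is a unit. By duality, $h_t$ is nonzero on $N_t/2N_{t+1}$. This says that $\alpha\notin2W+W\bar\pi/2$, so $\alpha$ is a unit.
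\end{proof}

\subsection{The arrows to first order}

From here until Theorem~\ref{main}, we assume that $m\ge2$. Put $U=N_{0,\emptyset}$ and $u=b_Jv_0\in U$. Let $\mm^\ell\subset\Lambda$ be the span of the closed paths at $\emptyset$ of length at least $2\ell$. Commuting distant arrows changes such a path by an element of $2\mm^\ell$. So, by Nakayama's lemma, $\mm^\ell$ is spanned by words of at least $\ell$ letters in the $f_j$. Also $f_j^2\in2\mm$.

\begin{lemma}\label{Lbounded}
We have $\mm^\ell u\subset2^eU$ whenever $2e\le\ell-m$.
\end{lemma}

\begin{proof}
For a word $x$, let $\lambda(x)\in k$ be the coefficient of $\pi$ in $a_Jxb_J\in R$, reduced modulo $2$. It depends only on $xu$ modulo $2U$. Since $(2,\pi)^2\subset2R$, we have the following rule.
\begin{itemize}
\item[($*$)] Suppose that, modulo $2\Lambda$, the element $a_Jxb_J$ is obtained from a closed path of positive length by inserting, at a top set, either some $\omega_i$ or another closed path of positive length. Then $\lambda(x)=0$.
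\end{itemize}

\emph{Step 1: words with letters in $T$.} If each letter of $T$ occurs once in $x$, then $a_Jxb_J$ is a rearrangement of $h_1\cdots h_n$ or of $h_n^*\cdots h_1^*$. So $\lambda(x)\ne0$ by Proposition~\ref{Ptop}.

If a letter is repeated, then $\lambda(x)=0$. Indeed, $x\equiv0$ unless $f_0$ and $f_{2m}$ form an alternating subword with at least three letters. If this subword starts and ends with the same letter, then the path starts with a hop and ends with its reverse, and ($*$) applies. Otherwise the subword starts or ends with $f_{2m}f_0f_{2m}\equiv b_{2m}\omega_{2m}a_{2m}$. Then $\omega_{2m}$ can be moved to the top set $J_1$, and ($*$) applies again.

For $S\subset T$, order the product $f_S$ with $f_0$ to the right of $f_{2m}$ (the \emph{first kind}) or to its left (the \emph{second kind}). The matrix $\lambda(f_{T\setminus S'}f_S)$ is triangular with nonzero diagonal, however each $f_{T\setminus S'}$ is ordered. Hence the $2^{m+1}$ vectors $f_Su$ of either kind form a basis of $U$. Let $U^\ell$ be the span of the $2^ef_Su$ with $2e+|S|\ge\ell$.

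\emph{Step 2: short words modulo $2$.} Let $x$ be one of the words
\begin{equation}\label{words}
f_0f_{2m},\qquad f_{2m}f_0,\qquad f_rf_{r-1}^\alpha f_{r+1}^\beta\quad(r\in J,\ \alpha,\beta\in\{0,1\}),
\end{equation}
and let $\ell$ be its number of letters. We claim that $xu\in U^\ell+2U$, for both kinds. By triangularity, it suffices to show that $\lambda(f_Sx)=0$ for some ordering of $f_S$, whenever $|S|+\ell\ge m+2$. For the first two words this is Step 1. For the others, put $i=r-1$.

If $\alpha=0$, then $xb_J$ is congruent to $0$ or to $b_J\omega_r$. If $i\notin S$, put $f_{r+1}$ leftmost in $f_S$ when it occurs, and use $a_Jf_r\equiv0$ or $a_Jf_{r+1}f_r\equiv\omega_ra_J$. In both cases the claim follows from ($*$).

Now let $\alpha=1$ and $i\in S$. If $i=0$, put $f_0$ leftmost. Then the path starts with $h_0$ and ends with $h_0^*$, and ($*$) applies. If $i>0$, use $f_if_rf_i\equiv b_i\omega_ia_i$, which commutes with the other letters from $T$. If $\beta=1$ and $r+1\in S$, we can order $f_S$ to produce $f_{r+1}^2\equiv0$. Otherwise at least $m$ distinct letters from $T$ occur. They include all of $i,i+2,\dots,2m$, or else all of $0,2,\dots,i$. In the former case, order $f_S$ so that $f_{2m}$ acts before $f_0$. If the former case fails, then $f_{2m}$ is not a letter of $x$, and we let $f_0$ act before $f_{2m}$. In either case the path can be rearranged to pass through a top set containing $i$, and ($*$) applies to $\omega_i$.

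\emph{Step 3: straightening.} Consider the graded module of $U/2U$ for the filtration by the $\mm^\ell u$. By Step 2 for the first two words, the vectors $f_Su$ of the two kinds have the same span in it. So this span is stable under $f_j$ for $j\in T$. For $r\in J$, we can move all letters distant from $r$ to the left in $f_rf_Su$, using the second kind if $r=2m-1$ and the first kind otherwise. By Step 2, the span is stable under $f_r$ too. It is thus the whole graded module, and
\begin{equation}\label{modtwo}
\mm^\ell u\subset U^\ell+2U\qquad\text{for all }\ell\text{ and both kinds}.
\end{equation}

\emph{Step 4: one congruence modulo $4$.} Write $f_rf_{r-1}f_{r+1}u=\sum c_Sf_Su$, using the second kind if $r=1$ and the first kind otherwise. We know that $c_S$ is even for $|S|\le2$. Multiply on the left by $f_{r+1}f_{r-1}$ and take the coefficient of $f_{\{r-1,r+1\}}u$ modulo $4$. The left side lies in $2\mm^3u$, because $\omega_{r-1}$ commutes with $a_{r+1}$ modulo $2$ and $a_{r+1}b_{r+1}\equiv0$. So it contributes $0$, by \eqref{modtwo}. On the right, $f_{r+1}f_{r-1}f_S$ is congruent to $f_{S\cup\{r-1,r+1\}}$ or to $0$ modulo $2\mm^{|S|+1}$. So only $S=\emptyset$ contributes, and $4$ divides $c_\emptyset$. That is, $f_rf_{r-1}f_{r+1}u\in U^3$.

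Since $2U\subset U^2$, every word in \eqref{words} now satisfies $xu\in U^\ell$. Repeat Step 3 for the filtration of $U$ by the submodules $\sum_{2e+j\ge\ell}2^e\mm^ju$, taking spans over $k[p]$. This filtration tends to zero, so we obtain $\mm^\ell u\subset U^\ell$. The lemma follows, as $|S|\le m+1$.
\end{proof}

\begin{proposition}\label{Pfirst}
After multiplying the $a_i$ by units of $W$, there are $E$-linear identifications $M_I[1/2]=\Sigma_I$ under which each arrow of $\Lambda$ differs from the same arrow of $\Lambda_0$ by an operator of degree at least $3$.
\end{proposition}

\begin{proof}
Filter $M_I[1/2]$ by letting the part of degree $\ge d$ be the $W$-span of the vectors $\varpi^jxu$, where $x$ is a path from $\emptyset$ to $I$ and $2j+{\rm length}(x)\ge d$. These modules are bounded for $I=\emptyset$, by Lemma~\ref{Lbounded}. Since $E\Lambda$ is the full matrix algebra, they are lattices for every $I$. We now work in the associated graded spaces. There, distant arrows commute and $a_ib_i=0$. The hops between top sets are invertible, by Proposition~\ref{Ptop}.

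Let $\bar v$ be the leading term of $v_0$ and let $\bar u=b_J\bar v$. Then $a_Jf_{2m}\cdots f_0\bar u\ne0$. So the vectors $f_S\bar u$ with $S\subset\{0,2,\dots,2m-2\}$ are independent, and they form a basis over $\gr E$. In particular $f_0$ has rank $2^{m-1}$.

Consider $y=a_0f_1b_0$ at the set $\{0\}$, and let $u'=a_0\bar u=b_3b_5\cdots b_{2m-1}h_0\bar v$. Then $yu'=\kappa pu'$, where $\kappa p\ne0$ is the class of $h_0h_0^*$. The operator $y$ commutes with $f_3,\dots,f_{2m-1}$. By Proposition~\ref{Parrows}(2), $[y,f_2]=\kappa'pf_2$ for some $\kappa'\in k$. So $f_2u'$ is an eigenvector with eigenvalue $(\kappa+\kappa')p$. But $f_3f_2u'$ is $u'$ times the nonzero scalar $h_{-1}^*h_{-1}$, and hence $\kappa'=0$. Thus $y=\kappa p$ on the image of $a_0$, and $f_0f_1f_0=\kappa pf_0$.

The same argument applies at every site. So each $f_i$ has rank $2^{m-1}$, and $f_if_{i+1}f_i=\kappa_ipf_i$ with $\kappa_i\in k^\times$. It follows that the images of $f_i$ and $f_{i+1}f_i$ are complementary, and that $f_if_{i+1}+f_{i+1}f_i=\kappa_ip$ on both. As $n$ is odd and $k$ is perfect of characteristic $2$, we can rescale the $a_i$ to make all $\kappa_i=1$.

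By Remark~\ref{Rclifford}, the graded space at $\emptyset$ is now isomorphic to $\gr\Sigma$, compatibly with the $f_j$. On both sides, $b_I$ identifies the graded space at $I$ with the image of $f_I$, by comparison of dimensions. So the isomorphism extends to all $I$, compatibly with all arrows. Any filtered lift of it has the required property.
\end{proof}

\section{The $2$-divisible group for Suzuki curves}\label{Smain}

\subsection{Comparison of the two actions}

We now write $\tilde x\in\Lambda$ and $x\in\Lambda_0$ for the two operators given by a path $x$. Suppose that $\deg(\tilde x-x)\ge1+2r$ for all arrows $x$, where
\[
1\le r\le n-5.
\]
Our goal is to increase $r$. For a path $x$ of length $\ell$, let $\delta(x)\in\B[1/p]$ be the class of $\tilde x-x$ in degree $\ell+2r$. It satisfies the Leibniz rule. For an arrow $x$, the coefficient of $z_\nu$ in $\delta(x)$ lies in $k\,p^{(r-|\nu|)/2}$. We have
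\begin{equation}\label{error}
2\Lambda\subset2\Lambda_0+\{\deg\ge5+2r\}.
\end{equation}
So Proposition~\ref{Parrows}(1) gives, for arrows $x,y$ at distant sites,
\begin{equation}\label{linear}
\delta(xy)+\delta(yx)\in p\B,\qquad\delta(a_ib_i)\in p\B.
\end{equation}

It is convenient to view the site $j$ as the edge $\{j,j+1\}$ of an $n$-gon. A good set is then a matching. We call the uncovered vertices \emph{holes}. Their number is odd, and a hop moves one hole by two steps.

\begin{lemma}\label{Lomega}
No support of size greater than $n-3$ occurs in $\delta(a_if_{i+1}b_i)$. If $r$ is odd, then $\delta(a_if_{i\pm1}b_i)\in p\B$.
\end{lemma}

\begin{proof}
Take $i=1$, and let $Z=\{3,\dots,n-1\}$. Consider a homogeneous family $\xi=(\xi_I)_{I\ni1}$ in $\B[1/p]$, of degree at most $2n-6$, with $\xi_I$ going from $I$ to $I$. Suppose that $\xi$ commutes modulo $p\B$ with the arrows at the sites of $Z$, and that $\xi_I\in\B$ for top sets $I$. We claim that either $\xi\in p\B$, or the largest support in $\xi$ is $Z$, or $\xi$ is a scalar independent of $I$.

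By degree, $\int\xi_I$ is a multiple of a negative power of $p$. So it vanishes for top sets. For a hop $h\colon I\to I'$ within $Z$, we have $p\int\xi_I+p\int\xi_{I'}=\int h^*[\xi,h]\in pk[p]$, so $\int\xi_I=\int\xi_{I'}$. If $I$ has consecutive holes $j,j+1,j+2$, then $p\int\xi_I=\int[\xi,f_j]f_{j+1}\in pk[p]$, so $\int\xi_I=0$. Every other set can be brought to this form by hops within $Z$. Hence the support $\Z/n$ does not occur.

If $\xi\notin p\B$, clear denominators and reduce modulo $p$. This leaves the terms $\gamma(I)z_\nu$ with $|\nu|$ maximal. Fix $\nu$, and put $\gamma(I)=0$ if $\nu$ is not admissible for $(I,I)$. By Lemma~\ref{Lstandard}(2), $\gamma(I)=\gamma(I\cup j)$ for $j\in Z\setminus\nu$. If some such $j$ has a neighbor in $\nu$, then $\gamma=0$: remove from $I$ the other neighbor of $j$, and then add $j$. This leaves only $\nu=Z$, and $\nu=\emptyset$ with $\gamma$ constant. The claim is proved.

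Choose $\omega_1=\tilde a_1\tilde f_2\tilde b_1$ when $3\notin I$. Suppose that the family $\omega_1-2$ has degree less than $4+2r$. By \eqref{error} and Proposition~\ref{Ptop}, the claim applies to its leading term $\xi$. Now $\xi_I=0$ when $3\notin I$, while $Z$ is not admissible when $3\in I$. So $\xi\in p\B$, and we can raise the degree by changing $\omega_1$ by an element of $2\Lambda$ at the sets containing $3$. Thus we may assume that $\deg(\omega_1-2)\ge4+2r$.

For an arrow $x$ at a site of $Z$, the commutator $[\omega_1,\tilde x]$ is $2\alpha\tilde x$, with $\alpha\in W$, plus twice a combination of paths of length at least $3$. Its degree exceeds $5$, so $\alpha$ is even. Hence it lies in $2\Lambda_0+\{\deg\ge7+2r\}$. So the claim also applies to the class of $\omega_1-2$ in degree $4+2r$, which extends $\delta(a_1f_2b_1)$. Its supports have size congruent to $r$ modulo $2$, while $|Z|$ is even. This proves the statements about $a_1f_2b_1$.

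Finally, let $r$ be odd and $h=a_2b_1$. Computing $\delta(hh^*h)$ in two ways gives $p\,\delta(hh^*)=h\,\delta(h^*h)h^*$. So $\delta(a_2f_1b_2)\in h\B h^*$. Modulo $p$, its supports contain $1,2,3$ and have size $r+2\le n-3$. Thus some site among $4,\dots,n-1$ lies outside the support and has a neighbor in it. By \eqref{linear}, $\delta(a_2f_1b_2)$ commutes modulo $p$ with the arrows at these sites. As above, it vanishes modulo $p$.
\end{proof}

An \emph{inner} family is one of the form $x\mapsto[\xi,x]$, where $\xi=(\xi_I)_I$ and $\xi_I$ goes from $I$ to $I$. By \eqref{Cl}, subtracting a homogeneous inner family from $\delta$ does not change the quantities in \eqref{linear} and Lemma~\ref{Lomega}.

For a product $H$ of hops, and for a good set $I$ with holes $i,i+1,i+2$, put
\[
\eta(H)=p\int H^{-1}\delta(H),\qquad\theta(I,i)=\int\delta(f_i)f_{i+1}.
\]

\begin{lemma}\label{Ltrace}
If $r$ is odd, then $\eta=\theta=0$ after subtracting an inner family of degree $2r$ from $\delta$.
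\end{lemma}

\begin{proof}
All values of $\eta$ and $\theta$ lie in $k\,p^{-e}$, where $e=(n-2-r)/2\ge2$. So a relation among them holds as soon as it holds modulo $p^{-1}k[p]$. The function $\eta$ is additive, and $\eta(h)=\eta(h^*)$ by Lemma~\ref{Lomega}. Taking $\xi_I=p^{-1}\gamma(I)z_{\Z/n}$ changes $\eta(h)$ by $\gamma(I)+\gamma(I')$ for $h\colon I\to I'$, and changes $\theta(I,i)$ by $\gamma(I)$. So we may treat each value of $|I|$ separately.

\emph{Case $|I|=m$.} The hops form one cycle $H=h_1\cdots h_n=-\pi$. By Proposition~\ref{Ptop}, $H^{-1}\tilde H\in R'$. So $\eta(H)\in k[p]$, and $\eta(H)=0$. Hence $\eta$ can be removed.

\emph{Case $I=\emptyset$.} Here $n\ge7$. For $j=i+3$ or $i+4$, multiply $\delta(f_if_j)+\delta(f_jf_i)\in p\B$ by $f_{i+1}f_{j+1}$ and apply $\int$. This gives $\theta(\emptyset,i)=\theta(\emptyset,j)$. So $\theta$ is constant and can be removed.

\emph{Case $0<|I|<m$.} If $h$ and $h'$ are hops at distant sites, then \eqref{linear} gives
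\begin{equation}\label{diamond}
\eta(hh')=\eta(h'h).
\end{equation}
Next, suppose that $H\colon I\to I'$ satisfies $Hf_i=f_jH$ and $Hf_{i+1}=f_{j+1}H$ in $\B$. Then
\[
\int\bigl(\delta(Hf_i)+\delta(f_jH)\bigr)f_{i+1}H^{-1}=\eta(H)+\theta(I,i)+\theta(I',j).
\]
We apply this in two situations. In the first, $j=i$ and $H$ is a hop at sites distant from $i$ and $i+1$. In the second, $H$ moves the holes $i,i+1,i+2$ forward by two steps, and $j=i+2$. For $i=1$, this means $H=a_1f_2f_3b_4$, and the relations $a_lf_{l\pm1}b_l=p$ give
\[
Hf_1=p\,a_1f_3b_4=f_3H,\qquad Hf_2=p\,a_1f_2b_4=f_4H,\qquad f_2H^{-1}=p^{-2}a_4f_2b_1.
\]
In both situations $\delta(Hf_i)+\delta(f_jH)\in p\B$, by \eqref{linear} and Lemma~\ref{Lomega}. Hence
\begin{equation}\label{move}
\eta(H)=\theta(I,i)+\theta(I',j).
\end{equation}

Mark a hole $i$ of $I$. Hop the other holes backward until they follow $i$ consecutively. Call the resulting set $I_i$ and the path $H$. Two different backward hops that are available at the same time are at distant sites. So, by \eqref{diamond} and induction on the length of $H$, the quantity
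\[
\gamma(I,i)=\eta(H)+\theta(I_i,i)
\]
does not depend on $H$. A hop $h$ of an unmarked hole therefore changes it by $\eta(h)$.

The same is true for a hop of the marked hole from $i$ to $i+2$. Indeed, by \eqref{diamond} this reduces to the equality \eqref{move} for the path from $I_{i+2}$ to $I_i$ that moves each hole back in turn. The first three hops of this path reverse the second situation, and the remaining hops are of the first.

The number of holes is odd, so $\gamma(I)=\sum_i\gamma(I,i)$ also changes by $\eta(h)$ under every hop $h$. We use it to make $\eta=0$. Then \eqref{move} shows that $\theta(I,i)=\theta(I_i,i)=\theta(I_{i+2},i+2)$. So $\theta$ is constant and can be removed.
\end{proof}

\begin{lemma}\label{Lcocycle}
Fix a nonempty set $\nu$ of sites. To the arrows between $I$ and $I\cup i$, assign elements
\[
\varepsilon(a_i)=\alpha_i(I)z_\nu,\qquad\varepsilon(b_i)=\beta_i(I)z_\nu
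\]
of $\B/p\B$, with coefficient zero when $\nu$ is not admissible. Extend $\varepsilon$ by the Leibniz rule, and suppose that $\varepsilon(xy)=\varepsilon(yx)$ for arrows at distant sites.
\begin{enumerate}
\item If the complement of $\nu$ is not an interval of one, two or three sites, then $\varepsilon$ is inner.
\item If it is an interval of one or three sites with middle site $i$, then $\alpha_j=\beta_j$ for $j\ne i$. If also $\alpha_i=\beta_i$, then $\varepsilon$ is inner.
\end{enumerate}
\end{lemma}

\begin{proof}
Only arrows at sites outside $\nu$ are involved. So we may fix $I_0=I\cap\nu$ and assume that $\nu$ is admissible for $(I_0,I_0)$. Call $j\notin\nu$ a \emph{boundary site} if it has a neighbor in $\nu$. The coefficients vanish when $I$ contains a boundary site. For distant $i,j\notin\nu$, the hypothesis says that
\[
\alpha_i(I)+\alpha_i(I\cup j)=\beta_i(I)+\beta_i(I\cup j)=\alpha_j(I)+\alpha_j(I\cup i).
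\]
So $\alpha_i+\beta_i$ is independent of $I$. It vanishes if some boundary site is distant from $i$. This holds for all $i$ in case (1), and for all but the middle site in case (2).

When all $\alpha_i=\beta_i$, the same relation shows that $\alpha_i(I)=\gamma(I)+\gamma(I\cup i)$ for some function $\gamma$. For a boundary site $j$, this function is constant on the sets containing $j$. Distant boundary sites give the same constant. In both cases, any two boundary sites are joined by a sequence of distant pairs of boundary sites. After subtracting a constant, $\gamma$ thus vanishes whenever $\nu$ is not admissible. Then $\varepsilon$ is the inner family given by $\gamma(I)z_\nu$.
\end{proof}

\begin{proposition}\label{Pcompare}
The arrows of $\Lambda$ and the identifications $M_I[1/2]=\Sigma_I$ can be chosen so that $\deg(\tilde x-x)\ge1+2(n-4)$ for every arrow $x$.
\end{proposition}

\begin{proof}
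Proposition~\ref{Pfirst} gives $r=1$. For $r\le n-5$, we show that $\delta$ takes values in $p\B$ after subtracting inner families. If $r$ is odd, we first apply Lemma~\ref{Ltrace}.

Let $s$ be the largest size of a support in $\delta$, and suppose that $s\ge r$. Multiply by $p^{(s-r)/2}$ and reduce modulo $p$. By \eqref{linear} and Lemma~\ref{Lstandard}(2), each $\nu$ of size $s$ gives a family $\varepsilon$ as in Lemma~\ref{Lcocycle}. We check that it is inner in the three exceptional cases too.
\begin{itemize}
\item If the complement of $\nu$ is $\{i\}$, then $\delta(a_ib_i)\in p\B$ gives $\alpha_i=\beta_i$.
\item If it is $\{i,i+1,i+2\}$, then the support $\nu\cup\{i,i+1\}$ occurs in $\delta(a_if_{i+1}b_i)$ with coefficient $\alpha_i+\beta_i+\alpha_{i+1}+\beta_{i+1}$, up to a power of $p$. This vanishes by Lemma~\ref{Lomega}. Since $\alpha_i=\beta_i$, we get $\alpha_{i+1}=\beta_{i+1}$.
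\item If it is $\{i,i+1\}$, then $r$ is odd. Up to a power of $p$, the values $\theta(I,i)$, $\eta(a_{i+1}b_i)$ and $\eta(a_ib_{i+1})$ are $\alpha_i+\beta_i$, $\alpha_{i+1}+\beta_i$ and $\alpha_i+\beta_{i+1}$. So the four coefficients agree, and $\varepsilon$ is the inner family given by $\alpha_i(I)z_\nu$.
\end{itemize}
Hence we can lower $s$. We repeat this until $\delta(x)=[\xi,x]+\delta_0(x)$ with $\delta_0(x)\in p\B$.

Lift $\xi$ to $E$-linear operators of degree $2r$, and change the identifications by $1+\xi$. Then subtract from each $\tilde x$ an element of $2\Lambda$ with leading term $\delta_0(x)$. This increases $r$, and Propositions~\ref{Parrows} and~\ref{Ptop} hold for the new arrows.
\end{proof}

\subsection{A closed form for the Dieudonn\'e module}

\begin{theorem}\label{main}
For every $m\ge1$, the Dieudonn\'e module of $\Jac(S_m)[2^\infty]$ over $\F_q$ is
\[
H^1_{\rm crys}(S_m/W)\simeq\bigoplus_{c=0}^mD_c^{\oplus4^c}.
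\]
\end{theorem}

\begin{proof}
Let $N^0_{t,I}$ be the part of $\Lambda_0w_t$ in $\Sigma_I$. By Lemma~\ref{Lchain} and \eqref{morita}, it suffices to show that the chains $(N_{t,I})_t$ and $(N^0_{t,I})_t$ are $E$-linearly isomorphic for each good $I$.

For a top set $I=J_t$, the two standard paths show that $N^0_{t+j,I}$ is spanned by $w_t$ and $2^{n-j}w_{t+n}=2^{-j}\bar\pi w_t$. This agrees with Proposition~\ref{Ptop}.

For $m=1$, only $I=\emptyset$ remains. The projective cover of $k$ is defined over $\Z_2$, so $M_\emptyset$ is a Dieudonn\'e module of rank $4$ and dimension $2$. Its $a$-number is $1$, since $\ker\car$ has factors $L_1$ and $k$. The table shows the same for $D_0$. For any such module, $V^3\equiv0$ modulo $2$, so the lattices of its chain are $W[\varpi]$-modules. The lattices $\varpi^tN_{t,\emptyset}$ depend only on $t$ modulo $3$ and have equal volume. They are distinct because the $a$-number is not $2$. So they are three vertices at mutual distance $2$ in the tree of $GL_2(E)$. All such triples are equivalent under $GL_2(E)$.

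Now let $m\ge2$ and $|I|<m$, and make the choices of Proposition~\ref{Pcompare}. We first show that the vectors $\tilde z_\nu v_t$, for the standard paths from $J_t$ to $I$, form a basis of $N_{t,I}$. Let $z_{\nu'}$ be a standard path from $I$ to $J_t$. If $z_{\nu'}z_\nu$ has length at least $2n$, then $\tilde z_{\nu'}\tilde z_\nu-z_{\nu'}z_\nu\in R$ has degree greater than $2n$, so its coefficient of $\pi$ is even. By Lemma~\ref{Lstandard}(2), the coefficient of $\pi$ in $\tilde z_{\nu'}\tilde z_\nu$ is then odd exactly when $\nu$ and $\nu'$ partition the complement of $I\triangle J_t$. This pairing is triangular. So the $2^{m+1-|I|}$ vectors are independent modulo $2$, as required.

Scale the identifications so that $v_0=w_0$. We have $R'^\times=W^\times(1+W\pi/2)$ and $\deg(\pi/2)=2n-4$. By Propositions~\ref{Ptop} and~\ref{Pcompare}, $v_t/w_t$ is thus a unit of $W$ times an element of $1+\{\deg\ge2(n-4)\}$. Comparing bases, we get
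\[
N_{t,I}=(1+X_t)N^0_{t,I}
\]
for $K$-linear operators $X_t$ of degree at least $2r$, where now $r=n-4\ge1$.

Let $\bar X_t$ be the class of $X_t$ in degree $2r$. Its entry from $z_\nu w_t$ to $z_{\nu'}w_t$ lies in $k\,p^{(r+|\nu|-|\nu'|)/2}$. If no entry has a pole, then we can compose $1+X_t$ with an automorphism of $N^0_{t,I}$ to increase $r$. Since $|\nu'|\le n-|I\triangle J_t|\le n-1$, the operator $X_t$ is integral once $r\ge n-2$, and then $N_{t,I}=N^0_{t,I}$. So it suffices, for $r=n-4$ and $r=n-3$, to find one element $\xi\in\B[1/p]$ of degree $2r$ with the same poles as $\bar X_t$ for all $t$. We then change the identification at $I$ by a lift of $1+\xi$.

A pole must be simple, and it requires $|I\triangle J_t|\le2$, which forces $I\subset J_t$. There are two cases, and they do not occur for the same $I$ and $r$.

\emph{Case $|J_t\setminus I|=n-2-r$.} The only possible pole is the entry from $\nu=\emptyset$ to the complement $\nu'$ of $J_t\setminus I$. Consider the closed path $z_{\nu'}$ at $I$. By Lemma~\ref{Lstandard}(2), $p^{-1}z_{\nu'}$ has exactly this pole on $N^0_{t,I}$, and it has no pole on $N^0_{t',I}$ for $t'\not\equiv t$ modulo $n$. So a combination of these elements works.

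\emph{Case $r=n-4$ and $|J_t\setminus I|=1$.} There are four admissible supports, and a pole requires one of them to be a single site. Then $I$ lies in exactly two top sets, say $J_t=I\cup i$ and $J_{t-1}=I\cup j$. Let $u=b_iw_t$, and let $z$ be the closed standard path at $I$ whose support is the complement of $\{i,j\}$. Then
\[
N^0_{t,I}=\langle u,\ f_ju,\ zu,\ zf_ju\rangle,\qquad N^0_{t-1,I}=\langle2u,\ f_ju,\ 2zu,\ zf_ju\rangle.
\]
The polar part of $\bar X_t$ has the form
\[
u\mapsto\alpha p^{-1}zu,\qquad f_ju\mapsto\beta p^{-1}zf_ju.
\]
That of $\bar X_{t-1}$ has the same form, with constants $\alpha',\beta'$. The inclusion $N_{t-1}\subset N_t$, applied to $f_ju$, gives $\beta=\beta'$. The inclusion $2N_t\subset N_{t-1}$, applied to $2u$, gives $\alpha=\alpha'$. So $\xi=p^{-2}z(\alpha f_if_j+\beta f_jf_i)$ works.
\end{proof}

\begin{corollary}\label{Cproduct}
There are abelian varieties $A_0,\dots,A_m$ over $\F_q$, where $A_c$ has Dieudonn\'e module $D_c$, and an isomorphism of unpolarized abelian varieties $\Jac(S_m)\simeq\prod_{c=0}^mA_c^{4^c}$ over $\F_q$.
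\end{corollary}

\begin{proof}
We use Tate's theorems as in \cite{Waterhouse}. The Jacobian is isogenous to a power of an elliptic curve whose endomorphism algebra over $\F_q$ is $\Q(\pi)=\Q(\sqrt{-1})$. Choose $A_c$ isogenous to a power of this curve with Dieudonn\'e module $D_c$, and let $A=\prod A_c^{4^c}$. The order $\Z[\pi]$ is maximal at odd primes. By Theorem~\ref{main}, $\Jac(S_m)$ and $A$ thus have isomorphic $\ell$-divisible groups for every prime $\ell$. So $\Jac(S_m)$ is obtained from $A$ by moving its lattices by an element of $GL_g$ of the finite adeles of $\Q(\pi)$. By strong approximation for $SL_g$, the result depends only on the determinant of this element. We may therefore choose the element to act on the factor $A_0$ alone.
\end{proof}

\begin{remark}\label{Ranumber}
Theorem~\ref{main} contains \eqref{anumber}. Modulo $2$, the images of $F$ and $V$ on $D$ are spanned by the standard paths that use the sites $0$ and $2m$ respectively. So $a(S_m)$ counts the pairs $(I,S)$ with $0,2m\notin I\cup S$, with weight $4^{|I|}$. Record whether each site of $T$ lies in neither set, in $S$, or in $I$. The count is then the upper left entry of
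\[
\begin{pmatrix}5&1&4\\1&5&4\\1&1&4\end{pmatrix}^{m},
\]
which is $8^m/3+4^m/2+2^m/6=q_0(q_0+1)(2q_0+1)/6$.
\end{remark}

\begin{example}
The module $D_m$ is generated by $w$ with the single relation $(F^n+V^n+2^{m+1})w=0$, and it occurs $4^m$ times. For $c<m$, the element $2^c\iota=a_I\iota b_I$ preserves $D_c$, so $F^n\equiv0$ modulo $2$ on $D_c$. This is an integral form of the multiplicity conjectured in \cite[Section 3.1]{MPW}.

For $m=2$, the module $D_1/2D_1$ is generated by $X_1=[\{3\},\emptyset]$, $X_2=[\{1\},\emptyset]$ and $X_3=[\{2\},\emptyset]$, with relations
\[
V^3X_1=F^3X_2,\qquad V^4X_2=F^3X_3,\qquad V^3X_3=F^4X_1.
\]
This is the module of rank $20$ and multiplicity $4$ that was found by computer in \cite{MPW}.
\end{example}

\subsection{Open questions}

Theorem~\ref{main} does not keep track of the polarization.

\begin{question}
Which alternating form on $\bigoplus_cD_c^{\oplus4^c}$ corresponds to the principal polarization of $\Jac(S_m)$?
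\end{question}

The table in Section~\ref{Smodel} shows that $D_c$ splits further, with one summand for each rotation class of good sets of size $c$.

\begin{question}
Are these summands indecomposable over $\F_q$? How do they decompose over $\overline\F_2$?
\end{question}

\end{document}
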